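\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,booktabs,float}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\Pm}{\mathcal P}
\newcommand{\spn}{\operatorname{span}}

\title{A Short Proof for Popular Common Bases\\ with Integral Comparison Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agents who combine several rankings compare their options by margins that can be unequal and cyclic. Cs\'aji showed that for $r$ agents with integral skew-symmetric margins bounded by $W$, a popular common base of a partition matroid and an arbitrary matroid can be found, or shown not to exist, with $O(r(r+1)W)$ calls to weighted matroid intersection. We give a shorter proof of this theorem. Our algorithm repeats a single step: it finds a largest admissible common independent set with respect to the matroid of minimum-level bases, and raises the level of every element that this set does not span. Its correctness comes down to one comparison of ranks. The algorithm makes at most $r^2W+1$ calls, all of them unweighted.
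\end{abstract}

\section{Introduction}

In many allocation problems each agent receives one of its own options, and the chosen options must jointly satisfy a matroid constraint. Assignments of houses to applicants and arborescences of a directed graph are two examples. An allocation is \emph{popular} if no other allocation beats it in a vote among the agents. Such an allocation need not exist, so the task is to find one or to report that there is none.

Kavitha, Makino, Schlotter, and Yokoi~\cite{KMSY} solved this problem for partial-order preferences. To handle votes that are summed over several preference profiles, Cs\'aji~\cite{Csaji} extended their method to arbitrary bounded integral skew-symmetric margins. Both algorithms search for a dual certificate in the form of a chain of flats, and repeatedly shrink one member of the chain. The hard part is to show that the search never moves past a valid certificate. In both papers this is done through the strong exchange property of matroids. In~\cite{Csaji}, an unending sequence of exchanges is built, each of which is shown to preserve levels, admissibility, and lexicographic improvement.

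This paper shows that no exchange sequence is needed. We describe a certificate by a level for each element, and we measure independence in the matroid whose bases are the bases of minimum total level. In that matroid all the required replacements can be made at once, and it is enough to compare the ranks of two sets.

\subsection{Contributions and main results}

We prove the main optimization result of Cs\'aji~\cite[Theorem~15]{Csaji} in full generality; it appears below as Theorem~\ref{thm:main}. Beyond basic facts about matroids and linear programming, we use only Edmonds' results on matroid intersection, which the original proof uses as well.

\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
\item \textbf{Dual certificates.}
For a fixed popular base, the conditions on a certificate are difference constraints. Any real dual optimum shows that they are feasible. Longest paths then give a solution that is both integral and bounded.

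\item \textbf{The level algorithm.}
The levels are not required to define flats, and all levels are updated by the same rule. Each iteration solves one maximum-cardinality matroid intersection problem.

\item \textbf{The update invariant.}
Call an element tight if its level has reached its value in a given certificate. We show by a rank comparison that the set found in each iteration spans all tight elements, so none of them is raised. This is the main new step.
\end{enumerate}

Table~\ref{tab:compare} sets the two proofs side by side.

\begin{table}[H]
\centering
\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Step & Proof in~\cite{Csaji} & This paper \\
\midrule
Bounded certificate
& uncrossing, total unimodularity, passage to flats, reduction of multipliers
& longest paths (Lemma~\ref{lem:certificate}) \\
\addlinespace
Subproblem
& lexicographic maximum along a multichain
& maximum cardinality \\
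\addlinespace
Update
& shrink the first deficient flat, possibly extend the multichain
& raise all unspanned elements \\
\addlinespace
Invariant
& induction along a sequence of strong exchanges
& one rank comparison (Lemma~\ref{lem:invariant}) \\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\subsection{Related work}

The notion of popularity is due to G\"ardenfors~\cite{Gardenfors}. Abraham, Irving, Kavitha, and Mehlhorn~\cite{AIKM} gave the first efficient algorithm for one-sided preferences. Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS} introduced level algorithms in order to find popular perfect matchings. Their algorithm computes a maximum matching of admissible edges and raises the unmatched objects. Our update rule is a matroid version of theirs.

The closest works are those of Kavitha et al.~\cite{KMSY} and Cs\'aji~\cite{Csaji}. We know of no other proof of Theorem~\ref{thm:main}, or of its partial-order case for general matroids. We keep their overall plan, which is to approach a dual certificate monotonically from below. The admissibility condition for margins is taken from~\cite{Csaji}. So is the short calculation behind statement~\eqref{eq:transfer} below, which corresponds to the level-transfer lemma of that paper. Our progress measure is essentially the sum of ranks used there. All of these are proved again here.

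The other tools are classical. The certificates are weight splittings in the sense of Frank~\cite{Frank}, and obtaining potentials from paths in an exchange graph is standard~\cite[Chapter~41]{Schrijver}. Matroids of optimal bases underlie Frank's weighted matroid intersection algorithm, as well as the reduction of weighted to unweighted matroid intersection by Huang, Kakimura, and Kamiyama~\cite{HKK}. Arguments showing that rising prices never pass an equilibrium are familiar from ascending auctions~\cite{DGS,GS}.

Recently, Iwamasa, Kobayashi, Mahara, and Takazawa~\cite{IKMT} gave a polynomial-time algorithm for popular common independent sets with weighted voters and strict rankings. It allows arbitrary positive voter weights, but does not address general margins or popularity among common bases.

\subsection{Paper Structure}

Section~\ref{sec:prelim} collects the facts about matroids that we use. Section~\ref{sec:main} states the theorem, constructs the certificates, and analyzes the algorithm. Section~\ref{sec:aggr} recalls the application to aggregated preferences, and Section~\ref{sec:concl} concludes.

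\section{Preliminaries}\label{sec:prelim}

For a function $\ell$ on a finite set $E$ and for $X\subseteq E$, we write $\ell(X)=\sum_{e\in X}\ell(e)$. Inequalities between functions are pointwise.

\subsection{Matroids and common bases}

Throughout, $\M$ is a matroid on $E$, given by an independence oracle, with rank function $\rho$ and rank $r$. The set $E$ is partitioned into classes $E_a$, one for each agent $a\in A$, and $|A|=r$. The independent sets of the partition matroid $\Pm$ are the sets with at most one element in each class. A \emph{common base} is a base $F$ of $\M$ with exactly one element $F(a)$ in each class $E_a$.

For a base $F$ of $\M$ and $e\notin F$, let
\[
    C(F,e)=\{f\in F: F-f+e\text{ is a base of }\M\}.
\]
A base of $\M$ is \emph{$\ell$-minimum} if it minimizes $\ell(\cdot)$ among all bases of $\M$. We use the following textbook facts~\cite[Chapters~39--41]{Schrijver}.

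\begin{enumerate}[leftmargin=*,label=\textnormal{(F\arabic*)}]
\item\label{f:circuit} The set $C(F,e)+e$ is a circuit, so $e\in\spn_{\M}(C(F,e))$.

\item\label{f:local} For $\ell:E\to\mathbb R$, a base $F$ is $\ell$-minimum if and only if $\ell(f)\le\ell(e)$ for all $e\notin F$ and $f\in C(F,e)$.

\item\label{f:edmonds} (Edmonds~\cite{Edmonds}.) The convex hull of the incidence vectors of the common bases is
\[
    \{x\in\mathbb R_{\ge0}^E:\ x(E_a)=1\ \ (a\in A),\quad x(S)\le\rho(S)\ \ (S\subseteq E)\}.
\]
\end{enumerate}

\subsection{The matroid of minimum bases}

A \emph{level function} is a map $\ell:E\to\mathbb Z_{\ge0}$. Given $\ell$, put $S_t=\{e\in E:\ell(e)<t\}$ and define
\[
    \M_\ell=\bigoplus_{t\ge0}\,(\M|S_{t+1})/S_t .
\]
This is a matroid on $E$, and we denote its rank function by $\rho_\ell$ and its span by $\spn_\ell$. By the definitions of contraction and direct sum,
\begin{equation}\label{eq:rank}
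    \rho_\ell(X)=\sum_{t\ge0}\Bigl(\rho\bigl(S_t\cup(X\cap S_{t+1})\bigr)-\rho(S_t)\Bigr),
\end{equation}
and an element $e$ of level $t$ satisfies
\begin{equation}\label{eq:span}
    e\in\spn_\ell(X)
    \quad\Longleftrightarrow\quad
    e\in\spn_{\M}\bigl(S_t\cup(X\cap S_{t+1})\bigr).
\end{equation}
The next lemma is well known. We include its proof for convenience.

\begin{lemma}\label{lem:minbases}
The bases of $\M_\ell$ are exactly the $\ell$-minimum bases of $\M$.
\end{lemma}

\begin{proof}
By induction on $t$, a set $B$ is a base of $\M_\ell$ if and only if $B\cap S_t$ is a base of $\M|S_t$ for every $t$. In particular, each base of $\M_\ell$ is a base of $\M$. Every base $B$ of $\M$ satisfies
\[
    \ell(B)=\sum_{t\ge1}\bigl(r-|B\cap S_t|\bigr)\ge\sum_{t\ge1}\bigl(r-\rho(S_t)\bigr),
\]
and equality holds precisely for the bases of $\M_\ell$.
\end{proof}

\section{Popular common bases with integral comparison margins}\label{sec:main}

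Each agent $a\in A$ has a margin function
\[
    w_a:E_a\times E_a\to\{-W,\dots,W\}
    \qquad\text{with}\qquad
    w_a(e,f)=-w_a(f,e).
\]
No transitivity is assumed. A common base $F$ is \emph{$w$-popular} if $\sum_{a\in A}w_a(F(a),F'(a))\ge0$ for all common bases $F'$.

\begin{theorem}\label{thm:main}
There is an algorithm that finds a $w$-popular common base, or correctly reports that none exists, with at most $r^2W+1$ calls to maximum-cardinality matroid intersection and polynomial additional time per call.
\end{theorem}

A maximum-cardinality call is a weighted call with unit weights, and $r^2W+1\le r(r+1)W$ when $r,W\ge1$. So Theorem~\ref{thm:main} contains the $O(r(r+1)W)$ bound of~\cite[Theorem~15]{Csaji}.

\subsection{Dual certificates}

For $\ell:E\to\mathbb R$, call an element $f\in E_a$ \emph{admissible} if
\[
    \ell(f)-\ell(e)\ge w_a(e,f)\qquad\text{for all }e\in E_a,
\]
and let $E_w(\ell)$ be the set of admissible elements. We call $\ell$ a \emph{certificate} for a common base $F$ if $F\subseteq E_w(\ell)$ and $F$ is an $\ell$-minimum base of $\M$.

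\begin{lemma}[Bounded certificates]\label{lem:certificate}
A common base that has a certificate is $w$-popular. Conversely, every $w$-popular common base has a certificate with values in $\{0,1,\dots,rW\}$.
\end{lemma}

\begin{proof}
If $\ell$ is a certificate for $F$, then every common base $F'$ satisfies
\[
    \sum_{a\in A}w_a\bigl(F'(a),F(a)\bigr)\le\ell(F)-\ell(F')\le0 .
\]
By skew-symmetry, $F$ is $w$-popular.

For the converse, let $F$ be $w$-popular. We first find a real certificate. Put $c(e)=w_a(e,F(a))$ for $e\in E_a$. Then $c(F')\le0=c(F)$ for every common base $F'$, so $F$ maximizes $c$ over the polytope in~\ref{f:edmonds}. Take any optimal dual solution, with variables $\alpha_a\in\mathbb R$ for $a\in A$ and $y_S\ge0$ for $S\subseteq E$, and put $\lambda(e)=-\sum_{S\ni e}y_S$. Dual feasibility says that
\[
    \alpha_a-\lambda(e)\ge w_a\bigl(e,F(a)\bigr)\qquad(a\in A,\ e\in E_a).
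\]
By complementary slackness, equality holds for $e=F(a)$. Thus $\alpha_a=\lambda(F(a))$, and so $F\subseteq E_w(\lambda)$. Complementary slackness also gives $|F\cap S|=\rho(S)$ whenever $y_S>0$. Hence every base $B$ of $\M$ satisfies
\[
    \lambda(B)=-\sum_S y_S\,|B\cap S|\ge-\sum_S y_S\,\rho(S)=\lambda(F),
\]
and $\lambda$ is a certificate for $F$.

Now form a digraph on $E$. For each $a\in A$ and $e\in E_a\setminus F$, add an arc from $e$ to $F(a)$ of length $w_a(e,F(a))$, and an arc of length $0$ from each $f\in C(F,e)$ to $e$. By~\ref{f:local}, a function $\ell$ is a certificate for $F$ if and only if
\begin{equation}\label{eq:potential}
    \ell(v)\ge\ell(u)+\operatorname{length}(u,v)\qquad\text{for every arc }(u,v).
\end{equation}
Since $\lambda$ satisfies~\eqref{eq:potential}, no directed cycle has positive length. Therefore~\eqref{eq:potential} is also satisfied by $\ell^*(v)$, the maximum length of a directed path ending at $v$, where a single vertex counts as a path of length $0$. These values are nonnegative integers. Only arcs entering $F$ can have nonzero length, and a path contains at most $r$ of them, so $\ell^*\le rW$.
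\end{proof}

\subsection{The level algorithm}

Start with $\ell=0$, and perform the following iteration at most $r^2W+1$ times.

\begin{enumerate}
\item Find a largest set $I\subseteq E_w(\ell)$ that is independent in both $\Pm$ and $\M_\ell$.
\item If $|I|=r$, return $I$.
\item Otherwise, increase by one the level of every element outside $\spn_\ell(I)$.
\end{enumerate}

In Step~3 the span is computed before any level is changed. If no iteration returns a set, report that there is no $w$-popular common base.

\begin{lemma}[Update invariant]\label{lem:invariant}
Let $\ell^*$ be an integral certificate for a common base $F$. If $\ell\le\ell^*$ at the start of an iteration, then $\ell\le\ell^*$ at its end.
\end{lemma}

\begin{proof}
Let $Z=\{e\in E:\ell(e)=\ell^*(e)\}$ be the set of tight elements. By integrality, the level of any other element can be increased by one without exceeding $\ell^*$. So it suffices to prove that $Z\subseteq\spn_\ell(I)$. We make two observations.

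The first is that
\begin{equation}\label{eq:tightspan}
    Z\subseteq\spn_\ell(F\cap Z).
\end{equation}
Indeed, let $e\in Z\setminus F$ have level $t$. By~\ref{f:local}, each $f\in C(F,e)$ satisfies
\[
    \ell(f)\le\ell^*(f)\le\ell^*(e)=t .
\]
So either $f\in S_t$, or $f$ has level $t$ and lies in $F\cap Z$. Now~\ref{f:circuit} and~\eqref{eq:span} give $e\in\spn_\ell(F\cap Z)$.

The second is that
\begin{equation}\label{eq:transfer}
    \text{if $F(a)\in Z$, then}\quad F(a)\in E_w(\ell)\quad\text{and}\quad E_a\cap E_w(\ell)\subseteq Z .
\end{equation}
Indeed, with $f=F(a)$, every $e\in E_a$ satisfies
\[
    \ell(f)-\ell(e)\ge\ell^*(f)-\ell^*(e)\ge w_a(e,f),
\]
so $f\in E_w(\ell)$. If also $e\in E_w(\ell)$, then $\ell(f)-\ell(e)\le-w_a(f,e)=w_a(e,f)$. Both inequalities above are then equalities, and $e\in Z$.

Now define $X\subseteq E$ class by class:
\[
    X\cap E_a=
    \begin{cases}
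        \{F(a)\} & \text{if }F(a)\in Z,\\
        I\cap E_a & \text{otherwise.}
    \end{cases}
\]
The set $X$ is independent in $\Pm$, and $X\subseteq E_w(\ell)$ by~\eqref{eq:transfer}. Every $\M_\ell$-independent subset of $X$ is thus a candidate in Step~1, which gives $\rho_\ell(X)\le|I|$. On the other hand, $X$ contains $F\cap Z$, so it spans $Z$ in $\M_\ell$ by~\eqref{eq:tightspan}. As $I\setminus X\subseteq Z$ by~\eqref{eq:transfer}, it spans $I$ as well. Therefore
\[
    \rho_\ell(I\cup Z)\le\rho_\ell(X)\le|I|=\rho_\ell(I),
\]
that is, $Z\subseteq\spn_\ell(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the algorithm returns $I$. Since $|I|=r$, the set $I$ meets every class and is a base of $\M_\ell$. By Lemma~\ref{lem:minbases}, it is a common base with certificate $\ell$. By Lemma~\ref{lem:certificate}, it is $w$-popular.

Suppose next that a $w$-popular common base $F$ exists. Let $\ell^*$ be a certificate for $F$ with values in $\{0,\dots,rW\}$, and let $\mu(\ell)$ be the minimum of $\ell(B)$ over the bases $B$ of $\M$. Initially $\ell=0\le\ell^*$, so by Lemma~\ref{lem:invariant} we always have
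\[
    0\le\mu(\ell)\le\ell(F)\le\ell^*(F)\le r^2W .
\]
Each execution of Step~3 increases $\mu(\ell)$ by at least one. To see this, note that a base that is not $\ell$-minimum already has total level at least $\mu(\ell)+1$. An $\ell$-minimum base has rank $r>|I|$ in $\M_\ell$, so it has an element outside $\spn_\ell(I)$, and this element is raised. Hence Step~3 is executed at most $r^2W$ times, and the algorithm returns a set within $r^2W+1$ iterations.

Finally, each iteration makes one call to matroid intersection, on the restrictions of $\Pm$ and $\M_\ell$ to $E_w(\ell)$. The levels never exceed $r^2W+1$, and computing $E_w(\ell)$ takes $O(|E|^2)$ arithmetic operations. In~\eqref{eq:rank}, only the at most $|E|$ occupied levels contribute. Thus independence and span in $\M_\ell$ can be evaluated in polynomial time from the oracle for $\M$.
\end{proof}

\section{Aggregated preferences}\label{sec:aggr}

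Taking $w_a(e,f)$ to be $1$ if $e\succ_a f$, $-1$ if $f\succ_a e$, and $0$ otherwise, Theorem~\ref{thm:main} with $W=1$ gives the polynomial-time solvability of the partial-order problem of~\cite{KMSY}. We also recall how it yields the application for which it was introduced in~\cite{Csaji}.

In a house allocation market, each applicant may receive one acceptable house, and each house has a capacity. Suppose that $k$ profiles of weak orders are given, in all of which being unmatched is the worst outcome. When two matchings are compared, each applicant casts one vote per profile for the outcome it strictly prefers, if there is one. A matching is \emph{sum-popular} if it never receives fewer votes than its rival.

\begin{corollary}[Cs\'aji~\cite{Csaji}]
A sum-popular matching can be found, or shown not to exist, in polynomial time.
\end{corollary}

\begin{proof}
Represent being unmatched by an extra house of capacity one for each applicant, acceptable to that applicant only. Let $E_a$ be the set of edges at applicant $a$. Let the independent sets of $\M$ be the sets of at most $|A|$ edges that respect all house capacities. The common bases correspond bijectively to the original matchings. Let $w_a(e,f)$ be the number of profiles in which $a$ prefers $e$ to $f$, minus the number in which $a$ prefers $f$ to $e$. Then the sum-popular matchings correspond to the $w$-popular common bases. Apply Theorem~\ref{thm:main} with $W=k$, which is at most the input size, and any polynomial-time matroid intersection algorithm~\cite[Chapter~41]{Schrijver}.
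\end{proof}

\section{Conclusions}\label{sec:concl}

We gave a short proof that popular common bases with integral margins can be computed with $O(r^2W)$ matroid intersections. Once independence is measured in the matroid of minimum-level bases, the tight part of a popular base spans all tight elements. Substituting it into the current solution then proves the update invariant in one step. The same argument covers popular assignments, popular arborescences, and aggregated house allocation.

As in~\cite{Csaji}, the running time is pseudo-polynomial in $W$. Our argument does not settle the complexity of the problem when the margins are encoded in binary.

\begin{thebibliography}{99}

\bibitem{AIKM}
D.~J. Abraham, R.~W. Irving, T.~Kavitha, and K.~Mehlhorn,
\emph{Popular matchings},
SIAM J. Comput. \textbf{37} (2007), 1030--1045.

\bibitem{Csaji}
G.~Cs\'aji,
\emph{Popular matchings under preference variation and an algorithm for popular common bases with integral comparison margins},
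arXiv:2310.14288.

\bibitem{DGS}
G.~Demange, D.~Gale, and M.~Sotomayor,
\emph{Multi-item auctions},
J. Political Economy \textbf{94} (1986), 863--872.

\bibitem{Edmonds}
J.~Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
Combinatorial Structures and Their Applications, Gordon and Breach, 1970, pp.~69--87.

\bibitem{Frank}
A.~Frank,
\emph{A weighted matroid intersection algorithm},
J. Algorithms \textbf{2} (1981), 328--336.

\bibitem{Gardenfors}
P.~G\"ardenfors,
\emph{Match making: assignments based on bilateral preferences},
Behavioral Science \textbf{20} (1975), 166--173.

\bibitem{GS}
F.~Gul and E.~Stacchetti,
\emph{The English auction with differentiated commodities},
J. Economic Theory \textbf{92} (2000), 66--95.

\bibitem{HKK}
C.-C. Huang, N.~Kakimura, and N.~Kamiyama,
\emph{Exact and approximation algorithms for weighted matroid intersection},
Math. Program. \textbf{177} (2019), 85--112.

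\bibitem{IKMT}
Y.~Iwamasa, Y.~Kobayashi, R.~Mahara, and K.~Takazawa,
\emph{A matroid generalization of weighted popular matching: characterization and algorithm},
arXiv:2610.17744, 2026.

\bibitem{KKMSS}
T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter, and U.~Schmidt-Kraepelin,
\emph{The popular assignment problem: when cardinality is more important than popularity},
Proc. SODA 2022; full version arXiv:2110.10984.

\bibitem{KMSY}
T.~Kavitha, K.~Makino, I.~Schlotter, and Y.~Yokoi,
\emph{Popular arborescences and their matroid generalization},
ACM Trans. Algorithms \textbf{21} (2025), no.~2, Article~22.
Preliminary version: \emph{Arborescences, colorful forests, and popularity}, Proc. SODA 2024; arXiv:2310.19455.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, 2003.

\end{thebibliography}

\end{document}
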